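\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Plane-fronted waves in metric-affine gravity with an arbitrary Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact plane-fronted waves with torsion and nonmetricity are derived for polynomial metric-affine Lagrangians of any differential order and parity, on a Minkowski, de Sitter or anti-de Sitter vacuum. For a nine-function ansatz the field equations are linear. Under a regularity condition they are equivalent to one spin-3 equation and a $6\times6$ system with constant coefficients in the Laplacian of the wave front. This system is solved for the generic quadratic model with a cosmological constant and all parity-odd terms. In a wider class, which admits trace and axial parts, every linearized wave of a nondegenerate theory extends to an exact solution by a series that ends at the third order.
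\end{abstract}

\maketitle

\section{Introduction}

Metric-affine gravity (MAG) treats the metric and the linear connection as independent fields, so that spin, dilation and shear can act as sources of gravity alongside energy and momentum \cite{PR}. Its geometry is well understood, but no principle has singled out its Lagrangian. The quadratic model already has dozens of couplings, cubic terms have been proposed to remove instabilities, and an effective theory would contain invariants of every order. It is therefore useful to have exact solutions whose construction does not depend on this choice.

Plane-fronted waves are the natural candidates. They were first found in MAG within the triplet ansatz \cite{garcia} and as pure torsion waves \cite{vas,pasic}. Obukhov \cite{obu} obtained $pp$-waves with both torsion and nonmetricity for the curvature-quadratic Lagrangian, and Baekler, Boulanger and Hehl \cite{bbh} studied spin-3 waves of Kerr-Schild type in particular models. The most general analysis of the quadratic theory is that of Jim\'enez-Cano and Obukhov \cite{jco}, reviewed in \cite{review}. They assumed even parity and a zero cosmological constant, left the removal of both restrictions open, and solved the equations for the parity-even variables in special cases. For vanishing nonmetricity, both restrictions were removed by Blagojevi\'c, Cvetkovi\'c and Obukhov \cite{bco}. More recently, $pp$-waves were found in a specific cubic model \cite{cubic}. Results for arbitrary Lagrangians are available in metric gravity and in Einstein-Maxwell theory \cite{hpp,gst,kmpp,ko}; to our knowledge they have had no counterpart in MAG.

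Here we supply that counterpart. We reduce the field equations of an arbitrary MAG theory to decoupled linear equations on the wave front, for any value of the cosmological constant. We then carry out the reduction explicitly for the full quadratic model, which settles the cases left open in \cite{jco} for generic couplings. Finally, we construct nonlinear waves in which all seven irreducible parts of the torsion and nonmetricity can be present.

The spacetime is four-dimensional with signature $(-+++)$, and a tilde marks Riemannian objects. As variables we take the metric and the distortion $N_{\mu\alpha}{}^\beta=\Gamma_{\mu\alpha}{}^\beta-\widetilde\Gamma_{\mu\alpha}{}^\beta$, where $\mu$ is the 1-form index. The field strengths are
\begin{gather}
Q_{\mu\alpha\beta}=2N_{\mu(\alpha\beta)},\qquad T_{\mu\nu\beta}=2N_{[\mu\nu]\beta},\\
R_{\mu\nu\alpha}{}^\beta=\widetilde R_{\mu\nu\alpha}{}^\beta+2\widetilde\nabla_{[\mu}N_{\nu]\alpha}{}^\beta+2N_{[\mu|\gamma}{}^\beta N_{|\nu]\alpha}{}^\gamma .
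\end{gather}
A dot denotes the contraction of all indices. The star is the Hodge dual on the first index pair, so $**=-1$. A tensor is called TT if it is symmetric, traceless and divergence-free. All fields are smooth and all statements are local.

Section~\ref{null} describes null fields on a space of constant curvature. The wave ansatz is given in Sec.~\ref{ansatz} and its field strengths in Sec.~\ref{NTC}. The field equations are treated in Sec.~\ref{general} for a general Lagrangian and in Sec.~\ref{quadratic} for the quadratic one. Section~\ref{trace} deals with the nonlinear waves, and Sec.~\ref{conclusion} discusses the results.

\section{Null fields on a space of constant curvature}\label{null}

A spacetime of constant curvature $\lambda$ can be written in the form \cite{orr}
\begin{gather}
\bar g=2\Omega^2du\,dv+\left(\kappa\,\Omega^2v^2+2v\,\Omega\,\partial_u\Omega\right)du^2+\gamma,\label{bg}\\
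\gamma=\frac{dx^adx^a}{(1+\lambda|x|^2/4)^2},\qquad
\Omega=\frac{b_0(1-\lambda|x|^2/4)+b_ax^a}{1+\lambda|x|^2/4},\qquad \kappa=\lambda b_0^2+b_ab_a .
\end{gather}
Here $a=2,3$, the functions $b_0(u)$ and $b_a(u)$ are arbitrary, and we work where $\Omega>0$. The choice $\lambda=0$, $\Omega=1$ leads to $pp$-waves, and $\lambda<0$, $\kappa=0$ includes the Siklos waves. The wave fronts have the metric $\gamma$, whose Laplacian we call $\Delta$. One checks that $\Delta\Omega=-2\lambda\Omega$. The Levi-Civita derivative of $\bar g$ is denoted by $\nabla$, and it obeys
\begin{equation}
[\nabla_\mu,\nabla_\nu]X_\alpha=\lambda(\bar g_{\mu\alpha}X_\nu-\bar g_{\nu\alpha}X_\mu).\label{comm}
\end{equation}
The wave 1-form is $k=du$.

We need a way to count how strongly a tensor is aligned with $k$. The following is a coordinate version of the balanced tensors of \cite{vsi,hpp,kmpp}. Give each lower index $u$ and each upper index $v$ the weight $+1$, each lower $v$ and each upper $u$ the weight $-1$, and the transverse indices the weight 0. A tensor belongs to $\F_n$ if each of its components of total weight $\omega$ is a polynomial in $v$ of degree at most $\omega-n$. In particular, the components with $\omega<n$ vanish. These classes have three properties.

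(a) The product of tensors from $\F_m$ and $\F_n$ lies in $\F_{m+n}$, and contractions preserve $\F_n$. By inspection, $\bar g$, its inverse and the Levi-Civita tensor $\epsilon$ lie in $\F_0$.

(b) The derivative $\nabla$ preserves $\F_n$. Indeed, $\partial_v$ lowers both the weight and the degree by one, $\partial_a$ raises neither, and $\partial_u$ raises the weight but not the degree. The Christoffel symbols thus obey the bounds of $\F_0$, and the claim follows from (a). Note that the terms in which $\partial_u$ acts on a component even lie in $\F_{n+1}$.

(c) A tensor of rank $s$ in $\F_n$ vanishes if $n>s$, and it equals $\Phi(u,x)\,k^{\otimes s}$ if $n=s$. Differential forms in $\F_2$ vanish, because their weights do not exceed one.

For a profile $f(u,x)$ and $s\ge1$ we define the \emph{elementary wave}
\begin{equation}
[f]_s=\Omega^{s-1}f\,k^{\otimes s}.
\end{equation}
It is TT by (c). On symmetric tensors of rank $s$ we put $\D=\Box-(s+2)\lambda$, where $\Box=\nabla^\mu\nabla_\mu$. Then
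\begin{equation}
\D\,[f]_s=[\Delta f]_s .\label{DDelta}
\end{equation}
To see this, read off from (\ref{bg}) that $\nabla_\mu k_\nu=k_\mu\xi_\nu+\xi_\mu k_\nu$ with $\xi_v=0$ and $\xi_a=-\partial_a\ln\Omega$. Since $k$ is closed and divergence-free, $\Box k=3\lambda k$. For $\Phi=\Phi(u,x)$ we have $\Box\Phi=\Delta\Phi-2\xi^a\partial_a\Phi$, and hence
\begin{equation}
\Box(\Phi k^{\otimes s})=\left\{\Delta\Phi+2(s-1)\xi^a\partial_a\Phi+\left[3s\lambda+s(s-1)\xi^a\xi_a\right]\Phi\right\}k^{\otimes s}.
\end{equation}
Substituting $\Phi=\Omega^{s-1}f$ and using $\Delta\Omega=-2\lambda\Omega$ gives (\ref{DDelta}).

We shall also use a standard fact about elliptic equations. A linear system on the front whose principal part is $\Delta$ times the unit matrix can be solved on a small disc for any right-hand side, with smooth dependence on the parameter $u$. One may take the solution of the Dirichlet problem. By factorization over $\mathbb C$, the equation $r(\Delta)f=e$ is then solvable for every nonzero polynomial $r$.

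\section{Wave ansatz for metric and affine connection}\label{ansatz}

Let the Lagrangian $\mathcal L$ be any scalar polynomial in $T$, $Q$, $R$ and their covariant derivatives, formed with $g$, $g^{-1}$ and $\epsilon$ and with constant coefficients. The vacuum field equations are $E=(E_{\mu\nu},E_{\mu\alpha\beta})=0$, where
\begin{equation}
\delta\!\int\!\mathcal L\sqrt{-g}\,d^4x=\int\!\left(E^{\mu\nu}\delta g_{\mu\nu}+E^{\mu\alpha\beta}\delta N_{\mu\alpha\beta}\right)\sqrt{-g}\,d^4x .
\end{equation}
By the Noether identities they are equivalent to the coframe and connection equations of \cite{PR}. For $g=\bar g$ and $N=0$, the tensor $E_{\mu\alpha\beta}$ vanishes because it has odd rank, and $E_{\mu\nu}=U(\lambda)\bar g_{\mu\nu}$ with a polynomial $U$. We take $\lambda$ to be a real root of $U$, so that (\ref{bg}) is a vacuum of the theory.

Write $g=\bar g+h$ and $\varphi=(h,N)$. Our basic ansatz is $\varphi\in\F_2$. Explicitly,
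\begin{equation}
h=[f_0]_2,\qquad
N_{\mu\alpha\beta}=k_\mu k_\alpha X_\beta+k_\mu X'_\alpha k_\beta+X''_\mu k_\alpha k_\beta+(n_0+vn_1)\,k_\mu k_\alpha k_\beta ,\label{ans}
\end{equation}
where $X,X',X''$ are transverse 1-forms. It contains nine functions of $(u,x)$. The ansatz of \cite{jco} is the case $\lambda=0$, $\Omega=1$, $n_0=n_1=0$. That of \cite{bco} is the case $b_0=1$, $b_a=0$, $N_{\mu(\alpha\beta)}=0$. In Sec.~\ref{trace} we use the wider ansatz $\varphi\in\F_1$.

Suppose that $\varphi\in\F_1$. By (a) and (c) the matrix $\bar g^{-1}h$ is nilpotent. Hence $\det g=\det\bar g$, and $g^{-1}$ is a polynomial in $h$. Thus $E$ is a polynomial in $\varphi$ and its derivatives. Its part of degree $j$ lies in $\F_j$ and has rank at most three, so that
\begin{equation}
E(\varphi)=L\varphi+E_2(\varphi,\varphi)+E_3(\varphi,\varphi,\varphi).\label{cubic}
\end{equation}
Here $L$ is the linearized field operator, and $E_2,E_3$ are symmetric multilinear operators. For $\varphi\in\F_2$ the last two terms lie in $\F_4$ and vanish. \emph{For the ansatz (\ref{ans}), the exact field equations of every theory are therefore $L\varphi=0$.}

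All scalar invariants keep their vacuum values for $\varphi\in\F_1$. A smooth function of finitely many polynomial invariants can thus be replaced in the field equations by one of its Taylor polynomials, and our results cover such Lagrangians too.

\section{Nonmetricity, torsion and curvature}\label{NTC}

Call a tensor $t_{\alpha\beta\mu}=-t_{\beta\alpha\mu}$ a \emph{hook} if it is traceless and its cyclic sum vanishes. Then $t_{\mu[\alpha\beta]}=-\frac12t_{\alpha\beta\mu}$, and $*t$ is also a hook. For $N\in\F_2$ the traces and the totally antisymmetric part vanish by (c). Consequently
\begin{equation}
N_{\mu\alpha\beta}=S_{\mu\alpha\beta}+t_{\alpha\beta\mu}+2q_{\mu(\alpha\beta)},\label{dec}
\end{equation}
where $S$ is totally symmetric and traceless and $t,q$ are hooks. The nonmetricity and torsion are
\begin{equation}
Q_{\mu\alpha\beta}=2S_{\mu\alpha\beta}+4q_{\mu(\alpha\beta)},\qquad T_{\mu\nu\beta}=3q_{\mu\nu\beta}-t_{\mu\nu\beta}.
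\end{equation}

We now introduce potentials, extending those used for the torsion in \cite{bco}. For a TT tensor $\phi$ of rank two, let
\begin{equation}
(\C\phi)_{\mu\alpha\beta}=\nabla_\mu\phi_{\alpha\beta}-\nabla_\alpha\phi_{\mu\beta},\qquad
(\T\phi)_{\mu\alpha\beta}=3\nabla_{(\mu}\phi_{\alpha\beta)} .
\end{equation}
The first of these is a hook. For complex arguments we set $\C(\phi+i\phi')=\C\phi+{*\C\phi'}$, so that multiplication by $i$ represents the dual. From (\ref{comm}) we find
\begin{align*}
\nabla^\mu\nabla_\alpha\phi_{\mu\beta}&=4\lambda\phi_{\alpha\beta},\\
\Box\nabla_\mu\phi_{\alpha\beta}&=\nabla_\mu(\Box+3\lambda)\phi_{\alpha\beta}+4\lambda\nabla_{(\alpha}\phi_{\beta)\mu}.
\end{align*}
With the divergence taken on the first index, it follows that
\begin{gather}
{\rm div}\,\C\phi=\D\phi,\qquad {\rm div}\,{*\C\phi}=0,\qquad {\rm div}\,\T\phi=(\D+12\lambda)\phi,\label{div}\\
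\Box\,\C\phi=\C(\D+5\lambda)\phi,\qquad \D\,\T\phi=\T(\D+6\lambda)\phi .\label{box}
\end{gather}
Given five elementary waves $\phi_I=[f_I]_2$, put $\tau=\phi_1+i\phi_2$, $\chi=\phi_3+i\phi_4$ and
\begin{equation}
(J\phi)_{\mu\alpha\beta}\equiv J(\tau,\chi,\phi_5)_{\mu\alpha\beta}=(\C\tau)_{\alpha\beta\mu}+2(\C\chi)_{\mu(\alpha\beta)}+(\T\phi_5)_{\mu\alpha\beta}.
\end{equation}
\emph{Every $N\in\F_2$ can be written as}
\begin{equation}
N=\psi+J\phi,\qquad \psi\in\F_2\ \text{a TT tensor of rank three}.\label{pot}
\end{equation}
Indeed, a hook in $\F_2$ has the form $(Y\wedge k)\otimes k$ with a transverse 1-form $Y(u,x)$. On the other hand, $\C[f]_2=\Omega\,(df\wedge k)\otimes k$, and the dual rotates $df$ through a right angle in the front. The Helmholtz decomposition of $Y/\Omega$ therefore gives $t=\C\tau$ and $q=\C\chi$. Next, ${\rm div}\,S$ is an elementary wave by (c). We solve $(\D+12\lambda)\phi_5={\rm div}\,S$ by means of (\ref{DDelta}) and put $\psi=S-\T\phi_5$.

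For the curvature it is convenient to subtract the constant part:
\begin{equation}
F_{\mu\nu\alpha\beta}=R_{\mu\nu\alpha\beta}-\lambda(g_{\mu\beta}g_{\nu\alpha}-g_{\mu\alpha}g_{\nu\beta}).
\end{equation}
Its linearization is $\widetilde F_{\mu\nu\alpha\beta}+2\nabla_{[\mu}N_{\nu]\alpha\beta}$, where for any $h$
\begin{equation}
\widetilde F_{\mu\nu\alpha\beta}=\nabla_\mu\nabla_{[\alpha}h_{\beta]\nu}-\lambda\,\bar g_{\mu[\beta}h_{\alpha]\nu}-(\mu\leftrightarrow\nu).\label{Ftilde}
\end{equation}
For the ansatz (\ref{ans}) the linearization is exact, since the weights of $F$ do not exceed three. We split $F=W+Z$ into the parts antisymmetric and symmetric in the last pair.

Of the eleven irreducible parts of $F$ \cite{PR}, the two scalars and the three 2-forms vanish on our waves by (c). There remain the totally traceless parts ${}^{(1)}W$ and ${}^{(1)}Z$, and four Ricci-type tensors. We take the latter to be the symmetric traceless parts $\rho^1,\dots,\rho^4$ of
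\[
W_{\mu\nu\alpha}{}^\mu,\qquad {*W}_{\mu\nu\alpha}{}^\mu,\qquad Z_{\mu\nu\alpha}{}^\mu,\qquad {*Z}_{\mu\nu\alpha}{}^\mu .
\]
The divergence of a hook in $\F_2$ on its last index is a 2-form and so vanishes. The cyclic identity then shows that $N$ contributes $-{\rm div}\,t$, ${\rm div}\,{*t}$, ${\rm div}(S-q)$ and $3\,{\rm div}\,{*q}$ to these four tensors. Using (\ref{div}) and (\ref{Ftilde}), we obtain
\begin{equation}
\begin{aligned}
\rho^1&=-\tfrac12(\D+2\lambda)h-\D\phi_1,&\qquad \rho^2&=-\D\phi_2,\\
\rho^3&=(\D+12\lambda)\phi_5-\D\phi_3,& \rho^4&=-3\D\phi_4 .
\end{aligned}\label{rho}
\end{equation}

\section{Field equations: general MAG model}\label{general}

The action of $L$ on (\ref{pot}) can be found without knowing the Lagrangian. Consider any tensor built linearly from a TT field $\phi$ of rank $s$ by means of $\nabla$, $\bar g$ and $\epsilon$. A product of two $\epsilon$'s reduces to metrics, so each term contains at most one $\epsilon$. By (\ref{comm}), interchanging two derivatives only adds terms with two derivatives fewer, which we treat by induction. Up to such terms, we may simplify as follows.

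A derivative contracted with an index of $\phi$ can be made to act first, and gives zero. Two derivatives contracted with $\epsilon$ give zero. So do two indices of $\phi$ contracted with each other or with $\epsilon$. Two mutually contracted derivatives turn $\phi$ into $\Box\phi$, which is again TT, as one sees by commuting the divergence through $\Box$.

In the terms that remain, all indices of $\phi$ and of the derivatives are free, except that $\epsilon$ may absorb one of each kind. Up to a polynomial in $\D$ acting on $\phi$, and up to permutations of indices, the possibilities are thus
\begin{equation}
\begin{array}{c|c|c}
s&\text{symmetric, rank 2}&\text{rank 3}\\ \hline
3&\text{none}&\phi\\
2&\phi&\nabla\phi,\quad {*\C\phi}\\
1&\nabla_{(\mu}\phi_{\nu)}&\bar g\otimes\phi,\quad\nabla\nabla\phi,\quad\epsilon_{\mu\alpha\beta}{}^\gamma\phi_\gamma,\quad\nabla{*d\phi}
\end{array}\label{table}
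\end{equation}
For $s=2$, the permutations of $\nabla\phi$ span $\T\phi$ and two arrangements of $\C\phi$. Those of the hook $*\C\phi$ span two more. These are precisely the five structures in $J$.

Put $\phi_0=h$. We conclude that there are a real polynomial $p$ and a real polynomial $6\times6$ matrix $M$, depending only on the couplings and on $\lambda$, such that
\begin{equation}
L(h,\psi+J\phi)=\big(e_0,\ p(\D)\psi+Je\big),\qquad e_I=\sum_{I'=0}^5M_{II'}(\D)\,\phi_{I'} .\label{L}
\end{equation}
The vanishing of (\ref{L}) is necessary and sufficient for (\ref{ans}) to be an exact solution.

The potentials in (\ref{pot}) are not unique, so we cannot yet set the terms of (\ref{L}) to zero separately. Let $K$ be the space of quintuples $\zeta$ of elementary waves for which $J\zeta$ is TT, and let $M'$ be the block of $M$ with $I,I'\ge1$. For $\zeta\in K$ we can evaluate $L(0,J\zeta)$ by (\ref{L}) in two ways, counting $J\zeta$ either as a potential term or as $\psi$. This gives
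\begin{equation}
\sum_{I\geq1}M_{0I}\zeta_I=0,\qquad JM'\zeta=p(\D)J\zeta .\label{K}
\end{equation}
Hence $M'$ maps $K$ into itself. We call the theory \emph{regular} if this map is bijective.

A sufficient condition for regularity is
\begin{equation}
\det M'(0)\ne0,\qquad \det M'(-12\lambda)\neq0 .\label{reg}
\end{equation}
Indeed, by (\ref{div}) the operator $\D(\D+12\lambda)$ annihilates $K$. Under (\ref{reg}), $M'$ is invertible in the finite-dimensional algebra of matrices over $\mathbb R[y]$ modulo $y(y+12\lambda)$. Its inverse there is a polynomial in $M'$, and so it preserves $K$.

We can now state the main result.

(I) \emph{In every theory, the fields $h=[f_0]_2$, $N=\psi+J\phi$ are an exact solution whenever}
\begin{equation}
M(\Delta)\,(f_0,\dots,f_5)^{\sf T}=0,\qquad p(\D)\,\psi=0 .\label{main}
\end{equation}
\emph{In a regular theory, every solution of the form (\ref{ans}) arises in this way from exactly one set $(f_I,\psi)$.}

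The first assertion follows from (\ref{DDelta}) and (\ref{L}). For the second, take a solution and represent it as in (\ref{pot}). Then $e_0=0$ and $Je=-p(\D)\psi$, so the quintuple $e=(e_1,\dots,e_5)$ lies in $K$. Choose $\zeta\in K$ with $M'\zeta=e$, and replace $(\phi,\psi)$ by $(\phi-\zeta,\psi+J\zeta)$. This leaves $N$ unchanged. By (\ref{K}) it also leaves $e_0$ unchanged, and it makes $e=0$. The field equations then give $p(\D)\psi=0$. Finally, the potentials of two such representations differ by an element of $K$ that is annihilated by $M'$, and hence they coincide.

The first system in (\ref{main}) has constant coefficients. The Smith normal form of $M$ turns it into six scalar equations $d_I(\Delta)\hat f_I=0$, where $f$ and $\hat f$ are related by an invertible polynomial matrix in $\Delta$. Each root $y$ of a nonzero $d_I$ gives a Helmholtz equation on the front, iterated if the root is multiple. It describes a spin-2 wave with $m^2=y+2\lambda$ and an arbitrary dependence on $u$.

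The second equation in (\ref{main}) describes spin 3. Its simplest solutions are $\psi=[f]_3$ with $p(\Delta)f=0$. In the $pp$ case the general TT field has $\psi_{uua}=Y_a(u,x)$ and $\psi_{uuu}=n(u,x)-v\,\partial_aY_a$. A simple root $y$ of $p$ then yields
\begin{equation}
(\Delta-y)Y_a=0,\qquad (\Delta-y)n=2\,\partial_u\partial_aY_a .
\end{equation}

As a first application, consider the waves of \cite{obu} with a $v$-independent 1-form orthogonal to $k$. They have $\lambda=0$, $\Omega=1$ and
\[
h=[f_0]_2,\qquad N=\nabla[f']_2+[f]_3,\qquad \Delta f_0=\Delta f=0,
\]
with $f'$ arbitrary. Suppose that $\mathcal L$ begins at degree two, and that its quadratic terms contain only the curvature and its derivatives. Then $L\varphi$ is built from derivatives of the linearized curvature, in which $f'$ does not appear. Every term carries at least three derivatives of $h$ or at least two of $[f]_3$. In flat space, (\ref{table}) shows that each nonzero term of this kind contains $\Box$, and therefore $L\varphi=0$. These waves thus solve all such theories, whatever the terms of higher degree may be.

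\section{Field equations: quadratic MAG model}\label{quadratic}

Consider now the most general Lagrangian of degree at most two in $T$, $Q$ and $R$, with a cosmological constant and all parity-odd terms. We expand it in $F$ about a vacuum. The terms linear in the curvature are the scalar and the pseudoscalar curvature. Up to divergences and terms quadratic in $N$, they equal $\widetilde R$ and zero. The vacuum condition fixes the constant term. By Schur's lemma, the Lagrangian is then, up to a divergence,
\begin{equation}
\begin{split}
\mathcal L={}&\tfrac12a_0(\widetilde R-6\lambda)+\tfrac12m_0\,S\cdot S+\tfrac12\,t\cdot m_1t+\tfrac32\,q\cdot m_2q+3\,t\cdot m_3q\\
&-\tfrac14W\cdot(w+\bar w*)W-\tfrac14Z\cdot(z+\bar z*)Z+\tfrac12c_{ij}\,\rho^i\cdot\rho^j+\dots
\end{split}\label{quad}
\end{equation}
Here $S,t,q$ are the traceless parts of a general $N$, as in (\ref{dec}). The couplings $m_1,m_2,m_3$ are complex, with $i$ acting as $*$. The others are real, and $c_{ij}$ is a symmetric $4\times4$ matrix. For example, an Einstein-Hilbert term $\frac12a_0R$ contributes $-a_0$, $\frac12a_0$, $\frac12a_0$ to $m_0,m_1,m_2$.

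The dots stand for terms quadratic in the vector parts of $N$ and in the scalar and 2-form parts of $F$. These parts vanish on the waves, so such terms do not contribute to $L\varphi$. Parity is broken by $\bar w$, $\bar z$, the imaginary parts of the $m_i$, and the entries of $c$ that couple $\rho^1,\rho^3$ to $\rho^2,\rho^4$.

We begin with the connection equation. Since $N\cdot N=S\cdot S+t\cdot t+3q\cdot q$ on traceless tensors, the algebraic terms contribute
\begin{equation}
m_0\psi+J(m_1\tau+3m_3\chi,\ m_3\tau+m_2\chi,\ m_0\phi_5).\label{c1}
\end{equation}
The $W$ and $Z$ terms contribute ${\rm div}\,[(w+\bar w*)W+(z+\bar z*)Z]$. For a traceless $n$ and $G_{\mu\nu\alpha\beta}=2\nabla_{[\mu}n_{\nu]\alpha\beta}$, Eq.~(\ref{comm}) gives
\begin{align}
\nabla^\mu G_{\mu\nu\alpha\beta}&=\Box n_{\nu\alpha\beta}-\nabla_\nu({\rm div}\,n)_{\alpha\beta}-\lambda(3n_{\nu\alpha\beta}+n_{\alpha\nu\beta}+n_{\beta\alpha\nu}),\label{G}\\
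\nabla^\mu{*G}_{\mu\nu\alpha\beta}&=\lambda\left(\epsilon_{\alpha\nu}{}^{\gamma\delta}n_{\delta\gamma\beta}+\epsilon_{\beta\nu}{}^{\gamma\delta}n_{\delta\alpha\gamma}\right).
\end{align}
The bracket in (\ref{G}) equals $5n$, $4n$ and $2n$ for the three terms of (\ref{dec}), respectively. The Riemannian part satisfies ${\rm div}\,\widetilde F=J(\frac12(\D+2\lambda)h,0,0)$ and ${\rm div}\,{*\widetilde F}=0$. We use (\ref{div}), (\ref{box}), (\ref{rho}) and the identity $3\nabla\phi=J(0,\phi,\phi)$ to obtain
\begin{equation}
\begin{aligned}
{\rm div}\,W&=J(\lambda\tau-\rho^1-i\rho^2,\ 0,\ 0),\\
{\rm div}\,{*W}&=J(i\lambda\tau,\ 0,\ 0),\\
{\rm div}\,Z&=\D\psi+J\big(0,\ 3\lambda\chi-\tfrac13(\rho^3+i\rho^4),\ \tfrac23\rho^3-6\lambda\phi_5\big),\\
{\rm div}\,{*Z}&=J(0,\ 3i\lambda\chi,\ 0).
\end{aligned}\label{c2}
\end{equation}
For the last term of (\ref{quad}), put $r_i=c_{ij}\rho^j$ and integrate $r_i\cdot\delta\rho^i$ by parts. The $r_i$ are TT, and the four terms give
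\[
\tfrac12(\C r_1)_{\alpha\beta\mu},\qquad-\tfrac12({*\C r_2})_{\alpha\beta\mu},\qquad-\nabla_{(\alpha}r_{3\,\beta)\mu},\qquad-({*\C r_4})_{\mu(\alpha\beta)} .
\]
Their sum is
\begin{equation}
J\big(\tfrac12(r_1-ir_2),\ \tfrac16(r_3-3ir_4),\ -\tfrac13r_3\big).\label{c3}
\end{equation}

In the metric equation, the Einstein term contributes $\frac14a_0(\D+2\lambda)h$, and the last term of (\ref{quad}) contributes $-\frac12(\D+2\lambda)r_1$. The $W$ terms are varied by means of (\ref{Ftilde}). With (\ref{c2}) and (\ref{rho}) they give
\begin{equation}
-\D\left[w(\lambda\phi_1-\rho^1)-\bar w\lambda\phi_2\right]+\lambda(w\rho^1+\bar w\rho^2)=w\,(\D+2\lambda)\left(\rho^1+\tfrac12\lambda h\right).
\end{equation}

The contributions combine neatly in terms of the shifted couplings
\begin{gather}
\hat a=a_0+2\lambda w,\qquad \hat m_0=m_0-6\lambda z,\qquad \hat c=c+{\rm diag}\left(-2w,\,2w,\,-2z,\,\tfrac23z\right),\nonumber\\
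\hat m_1=m_1+\lambda(w+i\bar w),\qquad \hat m_2=m_2+3\lambda(z+i\bar z).
\end{gather}
Put $s_i=\hat c_{ij}\rho^j$, $\sigma=s_1-is_2$ and $\sigma'=s_3-3is_4$. Then (\ref{L}) holds with $p(y)=m_0+zy$ and
\begin{equation}
\begin{aligned}
e_0&=\tfrac14(\D+2\lambda)(\hat ah-2s_1),&\qquad e_1+ie_2&=\hat m_1\tau+3m_3\chi+\tfrac12\sigma,\\
e_5&=\hat m_0\phi_5-\tfrac13s_3,& e_3+ie_4&=m_3\tau+\hat m_2\chi+\tfrac16\sigma' .
\end{aligned}\label{Mquad}
\end{equation}
These formulas are valid for all values of the couplings.

Let $\Theta=\hat m_1\hat m_2-3m_3^2$. The space $K$ is defined by $\C\tau=\C\chi=0$ and $(\D+12\lambda)\phi_5=0$, so all $\rho^i$ vanish on it. There $M'$ acts on $(\tau,\chi)$ as a constant complex matrix of determinant $\Theta$, and on $\phi_5$ as $\hat m_0$. The theory is therefore regular if $\hat m_0\Theta\neq0$. If also $\hat a\ne0$, the equations $e_I=0$ give
\begin{equation}
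h=h_E+\frac{2s_1}{\hat a},\quad
\tau=\frac{m_3\sigma'-\hat m_2\sigma}{2\Theta},\quad
\chi=\frac{3m_3\sigma-\hat m_1\sigma'}{6\Theta},\quad
\phi_5=\frac{s_3}{3\hat m_0},\label{sol}
\end{equation}
where $(\D+2\lambda)h_E=0$. Inserting (\ref{sol}) into (\ref{rho}), we find $\rho=({\sf A}\D+\lambda{\sf B})s$. The real symmetric matrices ${\sf A}$ and ${\sf B}$ are given by
\begin{gather}
s^{\sf T}{\sf A}s=-\frac{s_1^2}{\hat a}+\frac{s_3^2}{3\hat m_0}+{\rm Re}\,\frac{3\hat m_2\sigma^2-6m_3\sigma\sigma'+\hat m_1\sigma'^2}{6\Theta},\\
{\sf B}={\rm diag}\left(-2/\hat a,\ 0,\ 4/\hat m_0,\ 0\right).
\end{gather}
The only condition left is $s=\hat c\rho$. Together with (I), this proves the following statement, in which elementary waves are identified with their profiles.

(II) \emph{If $\hat a\,\hat m_0\Theta\neq0$, the solutions (\ref{ans}) of the quadratic model are exactly the fields (\ref{pot}), (\ref{sol}) with}
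\begin{equation}
(\Delta+2\lambda)h_E=0,\qquad\left[1-\hat c\,({\sf A}\Delta+\lambda{\sf B})\right]s=0,\qquad(z\D+m_0)\psi=0 .\label{final}
\end{equation}

The first equation describes the waves of general relativity \cite{orr}, and the third a spin-3 wave. The second generically describes four spin-2 waves, with $m^2=y+2\lambda$ determined by the quartic
\begin{equation}
\det\left[1-\hat c\,({\sf A}y+\lambda{\sf B})\right]=0 .\label{quartic}
\end{equation}
For each simple root, $s$ is a null vector of the matrix times an arbitrary solution of $\Delta f=yf$. Complex roots are combined with their conjugates.

If parity is conserved, (\ref{quartic}) splits into two quadratic equations, one for $(s_1,s_3)$ and one for $(s_2,s_4)$. At $\lambda=0$ these are the two sectors of \cite{jco}. The parity-odd couplings mix them.

\section{Waves with trace and axial parts}\label{trace}

The waves considered so far have no trace or axial torsion, and no trace parts of the nonmetricity. All of these are allowed by the ansatz $\varphi\in\F_1$, for which the field equations (\ref{cubic}) are nonlinear. We call a theory \emph{nondegenerate} if neither $p$ nor $\det M$ is the zero polynomial. By (\ref{final}), the generic quadratic model is nondegenerate. Adding terms of degree three or more in $F$ and $N$ does not change $L$.

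(III) \emph{In a nondegenerate theory, let $\varphi_1\in\F_1$ be any solution of $L\varphi_1=0$. Then there are $\varphi_2\in\F_2$ and $\varphi_3\in\F_3$ such that}
\begin{equation}
\varphi=\varepsilon\varphi_1+\varepsilon^2\varphi_2+\varepsilon^3\varphi_3\label{series}
\end{equation}
\emph{is an exact solution for every real $\varepsilon$.}

To prove this, insert (\ref{series}) into (\ref{cubic}). The coefficient of $\varepsilon^j$ lies in $\F_j$, so it vanishes for $j\ge4$. The remaining equations are
\begin{equation}
L\varphi_2=-E_2(\varphi_1,\varphi_1),\qquad L\varphi_3=-2E_2(\varphi_1,\varphi_2)-E_3(\varphi_1,\varphi_1,\varphi_1).\label{hier}
\end{equation}
Their right-hand sides lie in $\F_2$ and $\F_3$. It suffices to show that $L$ maps each of these classes onto itself. On $\F_3$ this is immediate, because $L(0,[f]_3)=(0,[p(\Delta)f]_3)$.

Now take a source $(j_0,j)\in\F_2$, and let $S_j$ be the totally symmetric part of $j$. Modulo $\F_3$, a symmetric tensor $S\in\F_2$ is described by the three functions $S_{uua}$ and $\partial_vS_{uuu}$. By (b), the operator $\D$ acts on these functions without $u$-derivatives, and its principal part is $\Delta$. For any $y\in\mathbb C$ we can therefore invert $\D-y$ modulo $\F_3$, and then remove the remainder by means of (\ref{DDelta}). Factorizing $p$, we obtain a symmetric $S\in\F_2$ with $p(\D)S=S_j$.

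Write $S=\psi+\T\phi$ as in Sec.~\ref{NTC}. By (\ref{box}),
\[
S_j=p(\D)\psi+\T\,p(\D+6\lambda)\phi .
\]
The hook parts of $j$ have potentials, so $j=p(\D)\psi+Je$ for some $e$. By (\ref{L}), it remains to solve $M(\Delta)f=(j_0,e)$, where the right-hand side stands for the six profiles. A solution is $f={\rm adj}\,M(\Delta)\,\hat f$, where $\det M(\Delta)\,\hat f=(j_0,e)$ componentwise. This completes the proof.

Linear solutions $\varphi_1$ with vector parts are supplied by the last line of (\ref{table}). Put $h=0$, and build $N$ from the rank-three structures in that line, using elementary waves $A=[f]_1$. For each structure, the metric component of $L$ has the form $\nabla_{(\mu}r(\D)A_{\nu)}$ with a polynomial $r$. Its divergence is $\frac12(\D+6\lambda)r(\D)A$. Diffeomorphism invariance makes this vanish for every $f$, and hence $r=0$. The connection component is again a combination of the same structures. The linearized equations are thus satisfied once the profiles obey a system with constant coefficients in $\Delta$.

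For an explicit example, take $\lambda=0$, $\Omega=1$ and
\begin{equation}
\mathcal L=\tfrac12a_0\widetilde R-\tfrac12m^2N\cdot N-\tfrac14R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}+\mathcal L_3,\qquad a_0m\neq0,
\end{equation}
where $\mathcal L_3$ is an arbitrary sum of terms of degree three and higher. Here $\hat m_0=\hat m_1=\hat m_2=-m^2$ and $m_3=0$, and the determinant (\ref{quartic}) equals one at $y=0$. The theory is therefore nondegenerate. Let $A^1,\dots,A^4$ be elementary vector waves whose profiles satisfy $\Delta f=m^2f$. With $\Pi_{\mu\alpha}=\bar g_{\mu\alpha}-m^{-2}\partial_\mu\partial_\alpha$, put
\begin{equation}
N_{\mu\alpha\beta}=A^1_\mu\bar g_{\alpha\beta}+\Pi_{\mu\alpha}A^2_\beta+\Pi_{\mu\beta}A^3_\alpha+\partial_\beta({*dA^4})_{\mu\alpha}.
\end{equation}
Then ${\rm div}\,N=0$ and $\Box N=m^2N$, so the linearized connection equation ${\rm div}\,F=m^2N$ holds. The linearized metric equation holds by the preceding argument.

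The three traces of $N$ are $A^1+3A^2+A^3$, $A^1+A^2+3A^3$ and $4A^1+A^2+A^3$, which are independent combinations. The totally antisymmetric part is a nonzero multiple of $*A^4$. The $A^3$ term gives $N_{aub}$ a symmetric traceless part proportional to the traceless Hessian of its profile, and does not contribute to the symmetric traceless parts of $N_{abu}$ and $N_{uab}$. It therefore excites the tensor part of the torsion and both tensor parts of the nonmetricity.

For a generic choice of profiles, all seven irreducible parts are thus nonzero. They are so already in the components of weight one, which $\varphi_2$ and $\varphi_3$ do not affect. By (III), we obtain exact waves with this property for every $\mathcal L_3$.

\section{Discussion and conclusion}\label{conclusion}

The waves of \cite{obu} belong to a family that exists in every local polynomial MAG theory with a maximally symmetric vacuum. Within the ansatz (\ref{ans}), the Lagrangian enters only through the polynomial $p$ and the matrix $M$, and the cosmological constant turns the flat Laplacian into that of a front of constant curvature. For the quadratic model, (\ref{sol}) and (\ref{final}) extend \cite{jco} to a nonzero cosmological constant and to broken parity, and they extend \cite{bco} to nonzero nonmetricity.

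Several of our tools have earlier versions. The weight counting comes from the theory of spacetimes with vanishing invariants and of universal spacetimes \cite{vsi,hpp}. The reduction to a polynomial in a wave operator is the metric-affine analogue of the results of \cite{gst,kmpp}, and the truncation of nonlinear terms is familiar from \cite{ko,gyratons}. The spin-3 configuration $[f]_3$ occurs in \cite{obu,bbh}, and the linear spectrum of the parity-even quadratic model on flat space was analyzed with spin projectors in \cite{ps}. The new elements are the complete decoupling (I), the explicit solution (II), and the solvability of the hierarchy (\ref{hier}).

The results have definite limits. They are local, and they say nothing about ghosts or stability; the roots of (\ref{quartic}) may be negative or complex. In a theory that is not regular, such as the curvature-quadratic model at $\lambda=0$, the system (\ref{main}) is sufficient but need not be necessary, and one must use (\ref{L}) instead. Statement (III) can fail to apply when the linearized theory has additional gauge symmetries, and we do not claim that it contains the solutions of \cite{cubic}. Finally, scalar waves have weight zero and lie outside $\F_1$. For them the series need not terminate, and a different method is required.

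\end{document}
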